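\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Extremal counter examples]{Extremal counter examples to Malle's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Malle's conjecture on counting number fields is false over $\Q$ in every composite degree $n\ge6$, and that over every number field the predicted power of the logarithm can be too small by an amount exponential in $n$. For each $n$ we determine the largest factor by which the corrected conjectures allow Malle's constant $b(\Q,G)$ to be exceeded. Our examples attain this factor.
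\end{abstract}
\maketitle

\section{Introduction}
Fix a number field $k$ and a transitive group $1\ne G\le S_n$. An extension $K/k$ of degree $n$ is a \emph{$G$-extension} if the Galois group of its normal closure, acting on the $n$ embeddings of $K$, is permutation isomorphic to $G$. Put
$$Z(k,G;x):=|\{K\subset\bar\Q : K/k\text{ is a $G$-extension},\ \Norm_{k/\Q}(d_{K/k})\le x\}|.$$
Malle \cite{Ma1,Ma2} predicted the growth of this function in terms of the following invariants.

\begin{definition}
The index $\ind(g)$ of $g\in S_n$ is $n$ minus the number of orbits of $g$. Let $\ind(G)$ be the least index of a non-trivial element of $G$, let $\M(G)$ be the set of elements of $G$ with this index, and put $a(G):=1/\ind(G)$. Let $d$ be the least common multiple of the orders of the elements of $\M(G)$, and let $\Delta:=\Gal(k(\zeta_d)/k)\le(\Z/d\Z)^\times$. Then $G\times\Delta$ acts on $\M(G)$ by
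$$(h,y)\cdot g:=hg^{1/y}h^{-1}.$$
We call the orbits \emph{$k$-classes} and denote their number by $b(k,G)$.
\end{definition}

\begin{conjecture}[Malle]\label{con}
$Z(k,G;x)\sim c\,x^{a(G)}\log(x)^{b(k,G)-1}$ for some $c>0$.
\end{conjecture}

This is true for abelian groups \cite{Wr}. Kl\"uners \cite{Kl} disproved it by showing that $Z(\Q,C_3\wr C_2;x)\gg x^{1/2}\log(x)$ although $b(\Q,C_3\wr C_2)=1$, and he found further examples among the groups $C_\ell\wr C_m$ with $\ell$ prime and $\gcd(m,\ell-1)>1$. Alberts, Lemke Oliver, Wang and Wood \cite{ALWW} proved asymptotic formulas for $C_3\wr C_2$ and for $C_\ell\wr C_m$ with $m>2$, and Wang \cite{Wa} evaluated the powers of the logarithm. The degrees of these counter examples miss all prime powers, as well as $15,33,35,\dots$, and Malle's constant is exceeded by a factor of at most $\gcd(m,\ell-1)<\sqrt n$. For counter examples with other orderings see \cite{KP,LS,Wa}.

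T\"urkelli \cite{Tu} proposed a larger constant, which we give in the form found in \cite{Wa}.

\begin{definition}\label{def:T}
Let $D\le G\times\Delta$ be a subgroup which projects onto both factors. Let $b(D)$ be the number of orbits of $D$ on $\{g\in\M(G):(g,1)\in D\}$. We put $b_T(k,G):=\max_D b(D)$.
\end{definition}

Wang showed that $b_T$ can be too large, and proposed to keep only those $D$ for which a certain embedding problem is solvable; see also \cite{LS}. Both T\"urkelli's and Wang's conjecture imply
\begin{equation}\label{eq:upper}
Z(k,G;x)\ll x^{a(G)}\log(x)^{b_T(k,G)-1}.
\end{equation}

We ask in which degrees Conjecture \ref{con} fails, and by how much. For $n\ge2$ with largest prime factor $\ell$ define
$$\rho(n):=\begin{cases}
1&\text{if $n$ is prime or $n=4$,}\\
3/2&\text{if $n\ge8$ is a power of $2$,}\\
(\ell-1)/2&\text{if $n=2\ell$ and $\ell\equiv1\bmod4$,}\\
\ell-1&\text{otherwise.}
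\end{cases}$$

\begin{theorem}\label{thm:degrees}
For every composite $n\ge6$ there is a solvable transitive group $G\le S_n$ with
$$\limsup_{x\to\infty}\frac{Z(\Q,G;x)}{x^{a(G)}\log(x)^{\rho(n)b(\Q,G)-1}}>0.$$
If $n$ is not a power of $2$, the same holds with $\liminf$. In particular, Conjecture~\ref{con} is false in every composite degree $n\ge6$.
\end{theorem}

The case $n=6$ is Kl\"uners' theorem. The factor $\rho(n)$ equals $n/2-1$ for infinitely many $n$. The number of missing logarithms can be far larger.

\begin{theorem}\label{thm:exp}
For every odd prime $\ell$ there is a constant $c>0$ with the following property. Let $k$ be a number field and $r:=[k(\zeta_\ell):k]$. For every sufficiently large power $n$ of $\ell$ there is a solvable transitive group $G\le S_n$ with
$$b(k,G)\ge\exp(cn)\qquad\text{and}\qquad Z(k,G;x)\gg x^{a(G)}\log(x)^{r\,b(k,G)-1}.$$
\end{theorem}

Choosing $\ell$ with $\zeta_\ell\notin k$, we see that over every number field Malle's prediction can be too small by a factor $\log(x)^{\exp(cn)}$. Our last result is purely group theoretic.

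\begin{theorem}\label{thm:opt}
Every transitive group $1\ne G\le S_n$ satisfies
$$b_T(\Q,G)\le\rho(n)\,b(\Q,G),$$
and $b_T(k,G)\le n5^{n-1}$ for every number field $k$.
\end{theorem}

All three theorems are unconditional, but we prove no upper bounds for $Z(k,G;x)$. If the conjectured bound \eqref{eq:upper} holds, then Theorem \ref{thm:opt} shows that Theorem \ref{thm:degrees} is best possible in every degree, and that the size $\exp(cn)$ in Theorem \ref{thm:exp} is best possible up to the value of $c$. Only Theorem \ref{thm:opt} uses the classification of finite simple groups.

We often use the following elementary facts. A permutation moving $t$ points has index at least $t/2$, and exactly $(1-1/p)t$ if it has prime order $p$. The elements of $\M(G)$ have prime order, since $g^p$ has more orbits than $g$ when $p$ divides the order of $g$.

\section{The counter examples}

Let $\Gamma_k$ be the absolute Galois group of $k$. We need two standard results. First, every split embedding problem over $k$ with finite nilpotent kernel has a surjective solution \cite[\S9.6]{NSW}. Second, let $A$ be a finite $\Gamma_k$-module with Cartier dual $A^*$, and let $\LL_v\le H^1(k_v,A)$ be subgroups, equal to the unramified subgroup $H^1_\ur$ for almost all places $v$. Then the associated Selmer groups are finite and satisfy the Greenberg--Wiles formula \cite[(8.7.9)]{NSW}
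\begin{equation}\label{eq:GW}
\frac{|H^1_\LL(k,A)|}{|H^1_{\LL^\perp}(k,A^*)|}=\frac{|H^0(k,A)|}{|H^0(k,A^*)|}\prod_v\frac{|\LL_v|}{|H^0(k_v,A)|}.
\end{equation}
The factor at a finite place with $\LL_v=H^1_\ur$ is $1$.

\subsection{A lower bound}
The next statement is a weak form of results of Alberts and O'Dorney \cite{Al,AO}. We include a proof. Let $\chi:\Gamma_k\to\FF_\ell^\times$ be the cyclotomic character.

\begin{proposition}\label{prop}
Let $V$ be a normal elementary abelian $\ell$-subgroup of $G$ which meets $\M(G)$, and let $\varphi:\Gamma_k\to G$ be surjective. Regard $V$ as a $\Gamma_k$-module through $\varphi$. Let $\beta$ be the number of orbits of $\Gamma_k$ on $\M(G)\cap V$ under the twisted action $\sigma*v:=\chi(\sigma)^{-1}\sigma(v)$. Then $Z(k,G;x)\gg x^{a(G)}\log(x)^{\beta-1}$.
\end{proposition}

\begin{proof}
Let $S_0$ be a finite set of places containing those which divide $\ell\infty$ or ramify in $\varphi$. We take it so large that every conjugacy class of $G$ meets the image of the decomposition group at some place in $S_0$. For a cocycle $c:\Gamma_k\to V$ the product $c\varphi$ is a homomorphism. If the class of $c$ is locally trivial on $S_0$, then the image of $c\varphi$ also meets every conjugacy class, so it equals $G$.

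For $\fp\notin S_0$, evaluation at a generator of tame inertia identifies $H^1(k_\fp,V)/H^1_\ur$ with $V_\fp:=\{v\in V:\mathrm{Frob}_\fp*v=v\}$. For a finite set $T$ of such primes let $H(T)$ be the group of classes which are trivial on $S_0$ and unramified outside $T$. Comparing \eqref{eq:GW} for $H(T)$ and $H(\emptyset)$, we see that the cokernel of $H(T)\to\bigoplus_{\fp\in T}V_\fp$ has order bounded independently of $T$. So the image of $\bigcup_TH(T)$ in $\bigoplus_{\fp\notin S_0}V_\fp$ has finite index. Hence there is a finite set $S\supseteq S_0$ such that $\bigcup_TH(T)$ maps onto $\bigoplus_{\fp\notin S}V_\fp$.

Let $\fm$ be a squarefree ideal prime to $S$ and choose $v_\fp\in V_\fp\cap\M(G)$ for each $\fp\mid\fm$. We obtain a surjection $\Gamma_k\to G$ which is unramified outside $S$ and $\fm$ and has inertia generator $v_\fp$ at each $\fp\mid\fm$. The discriminant of the corresponding $G$-extension has norm $O(\Norm\fm^{\ind(G)})$, and each field arises from at most $n!$ surjections. The choices are counted by the Dirichlet series
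$$\prod_{\fp\notin S}\bigl(1+|V_\fp\cap\M(G)|\,\Norm\fp^{-s}\bigr).$$
Here $|V_\fp\cap\M(G)|$ is the number of fixed points of $\mathrm{Frob}_\fp$ on a $\Gamma_k$-set with $\beta$ orbits. So the series is a product of $\beta$ Dedekind zeta functions and a function which is holomorphic for $\mathrm{Re}(s)>1/2$ and non-zero at $s=1$. By Delange's Tauberian theorem there are $\gg y\log(y)^{\beta-1}$ choices with $\Norm\fm\le y$.
\end{proof}

\subsection{Degrees with an odd prime factor}
We prove Theorem \ref{thm:degrees} for $n=\ell m$, where $m\ge2$ and the largest prime factor $\ell$ is odd. The fields we use are essentially radical extensions $K(\sqrt[\ell]{\alpha})$ of a fixed field $K$. That radical extensions carry extra logarithms is well known, see e.g.\ \cite{Be}.

For $\Lambda\le\FF_\ell^\times$ let $V:=\FF_\ell^m$ and $G:=V\rtimes(C_m\times\Lambda)$. This group acts transitively on $m$ copies of $\FF_\ell$: the group $V$ translates, $C_m$ permutes the copies cyclically, and $\Lambda$ multiplies in all copies at once.

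An element of $V$ with $t$ non-zero coordinates has index $t(\ell-1)$. An element with non-trivial image in $C_m$ has no fixed point, so its index is at least $n/2>\ell-1$. Any other element has an image of order $o>1$ in $\Lambda$ and has index $m(\ell-1)(1-1/o)$. This exceeds $\ell-1$ unless $m=o=2$, when it equals $\ell-1$. The $m(\ell-1)$ elements of $\M(G)\cap V$ form one $\Q$-class. Thus $b(\Q,G)=1$, except when $m=2$ and $-1\in\Lambda$. In that case the coset $V\cdot(-1)$ is one more class, and $b(\Q,G)=2$.

If $m\ge3$ or $\ell\equiv1\bmod4$, take $\Lambda=\FF_\ell^\times$. A cyclic field of degree $m$ unramified at $\ell$, together with $\chi$, gives a surjection $\Gamma_\Q\to C_m\times\Lambda$. We lift it to a surjection onto $G$. The twisted action on $V$ is then the action of $C_m$, so $\beta=\ell-1$.

If $m=2$ and $\ell\equiv3\bmod4$, let $\Lambda$ be the group of squares. Then $\FF_\ell^\times=\{\pm1\}\times\Lambda\cong C_2\times\Lambda$, and we lift $\chi$ to a surjection onto $G$. The twisted action is generated by $(v_1,v_2)\mapsto(-v_2,-v_1)$, so again $\beta=\ell-1$.

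In all cases $\beta=\rho(n)b(\Q,G)$, and Proposition \ref{prop} gives the claim.

\subsection{Powers of two}
We start with $G:=A_4\wr C_2\le S_8$. Here $\M(G)$ consists of the $3$-cycles and the double transpositions in the two copies of $A_4$, so $a(G)=1/2$ and $b(\Q,G)=2$. We count $A_4$-extensions of $F:=\Q(\zeta_3)$. For $A_4$-extensions of $\Q$ the expected lower bound is due to Loughran and Paterson \cite{LP}.

Suppose that $|H^0(F,A)|=|H^0(F,A^*)|$. For each place $v$ let $w_v$ be a non-negative linear combination of indicator functions of subgroups of $H^1(F_v,A)$, and write $1_\ur$ for the indicator function of $H^1_\ur$. If $w_v=1_\ur$ for almost all $v$, then \eqref{eq:GW} and linearity give
\begin{equation}\label{eq:pos}
\sum_{c\in H^1(F,A)}\prod_vw_v(c)\ \ge\ \prod_v\frac1{|H^0(F_v,A)|}\sum_{c_v\in H^1(F_v,A)}w_v(c_v).
\end{equation}
By passing to the limit, this remains true if only $w_v\ge1_\ur$ for almost all $v$.

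Let $S:=\{\infty,2,\sqrt{-3}\}$, let $1<s\le2$ and put $t_\fp:=\Norm\fp^{-s}$. For a cohomology class $c$ let $\ff_c$ be the product of the primes outside $S$ at which $c$ ramifies. For $\psi\in H^1(F,C_3)$ let $\Sigma_\psi$ be the set of primes outside $S$ at which $\psi$ is locally trivial, and put
$$\Pi_\psi(s):=\prod_{\fp\in\Sigma_\psi}(1+3t_\fp).$$

For $\psi\ne0$ let $A$ be the Klein group in $A_4$, with $\Gamma_F$ acting through $\psi$. Take $w_v=1$ on $S$, $w_\fp=(1-t_\fp)1_\ur+t_\fp$ on $\Sigma_\psi$, and $w_\fp=1_\ur$ elsewhere. By the local Euler characteristic formula the factors in \eqref{eq:pos} at the three places of $S$ are at least $1/4$, $16$ and $1$. The factor at $\fp\in\Sigma_\psi$ is $1-t_\fp+4t_\fp$. Therefore
\begin{equation}\label{eq:inner}
\sum_{c\in H^1(F,A)}\Norm\ff_c^{-s}\ge\Pi_\psi(s).
\end{equation}

Next take $A=C_3$, with $w_v=1$ on $S$ and $w_\fp=(1-t_\fp)1_\ur+t_\fp+3t_\fp1_{\{0\}}$ elsewhere. The factors on $S$ are $1/3$, $3$ and $27$, and the others are $(1-t_\fp)+3t_\fp+t_\fp$. Thus
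\begin{equation}\label{eq:outer}
\sum_\psi\Norm\ff_\psi^{-s}\,\Pi_\psi(s)\ge27\,\Pi_0(s),\qquad\text{where }\Pi_0(s)\asymp(s-1)^{-3}.
\end{equation}

Call $\psi\ne0$ \emph{good} if the corresponding cubic extension $E_\psi$ of $F$ is not normal over $\Q$. By Kummer theory there are $27\cdot2^{\omega(\ff)}$ characters with $\ff_\psi=\ff$, where $\omega$ counts prime factors. In particular $\sum_\psi\Norm\ff_\psi^{-s}\ll(s-1)^{-2}$. For $\psi\ne0$ the convexity bound gives $\Pi_\psi(s)\le\zeta_{E_\psi}(s)\ll\Norm\ff_\psi^{1/4}(s-1)^{-1}$. If $E_\psi/\Q$ is normal, then $\ff_\psi$ is generated by a rational integer $f$. These $\psi$ therefore contribute $\ll(s-1)^{-1}\sum_f4^{\omega(f)}f^{-3/2}\ll(s-1)^{-1}$ to \eqref{eq:outer}. The term $\psi=0$ contributes $\Pi_0(s)$. Together with \eqref{eq:inner} we obtain
$$\sum_{\psi\text{ good}}\ \sum_{c\ne0}\Norm(\ff_\psi\ff_c)^{-s}\ge26\,\Pi_0(s)-O\bigl((s-1)^{-2}\bigr).$$

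Each pair $(\psi,c)$ in this sum defines a surjection $\Gamma_F\to A_4$, hence a quartic extension $L/F$ with $|d_L|\ll\Norm(\ff_\psi\ff_c)^2$. Each $L$ arises a bounded number of times. The normal closure of $L/F$ is linearly disjoint over $F$ from its conjugate over $\Q$, because the two have different cubic subextensions. So $L/\Q$ is a $G$-extension. It follows that $\sum_L|d_L|^{-s/2}\gg(s-1)^{-3}$ as $s\to1$, where $L$ runs through the $G$-extensions of $\Q$. By partial summation $Z(\Q,G;x)$ is not $o(x^{1/2}\log(x)^2)$. This is Theorem \ref{thm:degrees} for $n=8$.

For $n=8m$ with $m$ a power of $2$ we use $G\times C_m$ in the product action. Elements outside $G$ have no fixed point. Hence $\ind(G\times C_m)=2m$ and $b(\Q,G\times C_m)=2$. Fix a cyclic field $K$ of degree $m$ unramified at $3$. It is linearly disjoint from the normal closure of each of the fields $L$ constructed above, since $F$ is the only quadratic field in that closure. So $LK$ is a $(G\times C_m)$-extension with $|d_{LK}|\ll|d_L|^m$, and it determines $L$ up to boundedly many choices. This completes the proof of Theorem \ref{thm:degrees}.

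\subsection{Exponentially many logarithms}
For Theorem \ref{thm:exp} we replace $\FF_\ell^m$ by a code which has both a transitive symmetry group and exponentially many words of minimal weight. Ashikhmin, Barg and Vl\u adu\c t \cite{ABV} obtained the second property from curves over finite fields by a pigeonhole argument in the class group, and Stichtenoth \cite{St} obtained the first from Galois towers. To have both, we let the weight record orders of vanishing, as in \cite{RT}, and then symmetrize over these orders. The use of class field towers of curves goes back to Serre \cite{Se}. A similar count of divisors supported on split primes underlies the disproof of the unit distance conjecture \cite{Unit}.

\smallskip\noindent\emph{The tower.}
Fix a smooth projective curve $C$ over $\bar\FF_\ell$ of genus $g_C$ and $\ell$-rank $\gamma\ge5$, for example an ordinary curve of genus $5$. The maximal pro-$\ell$ quotient $\Pi$ of its fundamental group is free on generators $x_1,\dots,x_\gamma$ \cite[\S10.1]{NSW}. Choose a finite field $\FF_q$ over which $C$ and a point $P_0$ are defined, and so large that Frobenius acts trivially on the Frattini quotient of $\Pi$.

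The corresponding Galois group over $\FF_q(C)$ is $\Pi\rtimes\hat\Z$, where $\hat\Z$ is generated by a Frobenius element $\phi$ at $P_0$. Its quotient by the normal closure of $\phi$ is the pro-$\ell$ group with generators $x_i$ and the $\gamma$ relations $\phi(x_i)=x_i$. The relators lie in the Frattini subgroup and $\gamma<\gamma^2/4$, so this group is infinite by the theorem of Golod and Shafarevich \cite[\S3.9]{NSW}.

Hence for every power $m$ of $\ell$ there is an unramified Galois extension $E/\FF_q(C)$ of degree $m$ in which $P_0$ splits completely. Its Galois group $H$ acts regularly on the set $\Omega$ of places above $P_0$, which have degree one. The constant field of $E$ is $\FF_q$, and its genus is at most $mg_C$. By Weil's theorem its class number is at most $\kappa^m$, where $\kappa:=(1+\sqrt q)^{2g_C}$.

\smallskip\noindent\emph{The weight.}
Fix a power $u=2e+1$ of $\ell$ with $e\ge\max(3\kappa,2g_C)$. The numbers $q,\kappa,u$ depend only on $\ell$. Let $m\ge u$, and let $U$ be the Riemann--Roch space of the divisor $(e+1)\sum_{P\in\Omega}P$. For $0\ne f\in U$ put
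$$w(f):=|\{(P,i): P\in\Omega,\ -e\le i\le e,\ v_P(f)<i\}|=\sum_{P\in\Omega}\max(0,e-v_P(f)).$$
Since $f$ has no pole outside $\Omega$, we have $\sum_{P\in\Omega}v_P(f)\le0$. Hence $w(f)\ge em$. Equality holds if the divisor of $f$ is supported on $\Omega$ and has all coefficients in $[-e,e]$.

There are $(e+1)^m$ divisors supported on $\Omega$ with coefficients in $[0,e]$, and they lie in at most $(em+1)\kappa^m$ divisor classes. Take a class containing as many of them as possible, and subtract one member from all members. This gives distinct principal divisors of the required kind. Therefore
\begin{equation}\label{eq:light}
|\{0\ne f\in U:w(f)=em\}|\ge\frac{(e+1)^m}{(em+1)\kappa^m}\ge\frac{3^m}{em+1}.
\end{equation}

\smallskip\noindent\emph{The group.}
Let $I:=\Z/u\Z$ and write $\langle i\rangle$ for the representative of $i\in I$ in $[-e,e]$. The $\ell$-group $B:=H\times I$ acts on $V:=U^I$ by $(h,j)(f_i)_i:=(h(f_{i+j}))_i$. For $(P,j)\in\Omega\times I$ define
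$$W_{P,j}:=\{(f_i)_i\in V: v_P(f_i)\ge\langle i+j\rangle\text{ for all }i\in I\}.$$
Then $(h,j')W_{P,j}=W_{hP,j+j'}$, and $B$ acts regularly on the index set $\Omega\times I$. All Riemann--Roch spaces involved belong to divisors of degree at least $(e+1)m-u\ge2mg_C$. So by the Riemann--Roch theorem each $W_{P,j}$ has index $t:=q^{1+2+\dots+u}$ in $V$.

Let $\Lambda:=\chi(\Gamma_k)\le\FF_\ell^\times$, a group of order $r$, act on $V$ by scalars. Then
$$G:=V\rtimes(B\times\Lambda)\quad\text{acts transitively on}\quad\bigsqcup_{(P,j)\in\Omega\times I}V/W_{P,j}.$$
The degree is $n=mut$. As $m$ varies, it runs through all large powers of $\ell$.

An element $v=(f_i)_i$ of $V$ has index $(1-1/\ell)t$ times the number of pairs $(P,j)$ with $v\notin W_{P,j}$. If $f_i\ne0$, this number is at least $w(f_i)$, with equality if the other components vanish. So the least index of a non-zero element of $V$ is
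$$(1-1/\ell)\,tem<(1-1/\ell)\,n/2.$$
An element of $G\setminus V$ with non-trivial image in $B$ has no fixed point. Any other element of $G\setminus V$ has exactly one fixed point in each $V/W_{P,j}$. In both cases the index is at least $(1-1/t)n/2\ge(1-1/\ell)n/2$. Thus the action is faithful, $\M(G)\subset V$, and \eqref{eq:light} is a lower bound for $|\M(G)|$. The $k$-classes are the orbits of $B\times\Lambda$ on $\M(G)$. For large $m$ we get
$$b(k,G)\ge\frac{3^m}{(em+1)mu\ell}\ge2^m=\exp(cn),\qquad c:=\frac{\log2}{ut}.$$

\smallskip\noindent\emph{The fields.}
Choose a surjection $\Gamma_k\to B$. Since $|B|$ and $r$ are coprime, together with $\chi$ it gives a surjection onto $B\times\Lambda$, which we lift to a surjection onto $G$. The twisted action on $V$ is the action of $B$. If $\lambda\in\Lambda$ maps a vector $v\ne0$ into its own $B$-orbit, then $\lambda$ is an eigenvalue of an element of $\ell$-power order, so $\lambda=1$. Hence each $k$-class splits into exactly $r$ orbits of $B$. So $\beta=r\,b(k,G)$, and Proposition \ref{prop} finishes the proof of Theorem \ref{thm:exp}.

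\smallskip
These fields have degree a power of $\ell$, so they meet $k(\zeta_\ell)$ only in $k$. A correction of Conjecture \ref{con} which excludes cyclotomic subfields, as suggested in \cite{Kl}, must therefore exclude them from the normal closure.

\section{The size of the correction}

It remains to prove Theorem \ref{thm:opt}. We first bound the orders of the elements of minimal index. The support of a permutation group is the set of points it moves, and $\Phi$ denotes the Frattini subgroup.

\begin{lemma}\label{lem:coprime}
Let $g\in\M(G)$ have order $\ell$. Suppose that $g$ normalizes a $p$-subgroup $Q$ of $G$, where $p<\ell$, and that $R:=[Q,g]\ne1$. Then $(p,\ell)=(2,3)$, and $R$ is a Klein group or a quaternion group of order $8$. Moreover $R$ is semiregular on its support $\Sigma$, we have $\ind(G)=|\Sigma|/2$, and $g$ preserves every orbit of $R$.
\end{lemma}

\begin{proof}
By coprime action $R=[R,g]$. Let $O\subseteq\Sigma$ be an orbit of $R$ in which $g$ fixes a point $\omega$. The non-zero $\FF_p$-space $\bar R:=R/R_\omega\Phi(R)$ satisfies $\bar R=[\bar R,g]$, so $g$ fixes only its origin. Hence $|\bar R|\equiv1\bmod\ell$, and $|\bar R|\ge p^2$. The natural map $O\to\bar R$ commutes with $g$, so $g$ fixes at most $|O|/p^2$ points of $O$. For every $h\in R$ of order $p$ we conclude that
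$$\ind(g)\ge(1-1/\ell)(1-1/p^2)|\Sigma|\ge(1-1/p)|\Sigma|\ge\ind(h).$$
Equality must hold throughout. In the middle this means $\ell=p+1$, so $(p,\ell)=(2,3)$. On the right it means that $R$ is semiregular on $\Sigma$. On the left it means that $g$ fixes all points outside $\Sigma$ and exactly a quarter of each orbit in $\Sigma$.

Thus $[R:C_R(g)]=4$, and so $C_R(g)=\Phi(R)$. The centralizer of $\Phi(R)$ in $R\langle g\rangle$ is normal and contains $g$, hence contains $R$. So $R$ has two generators and central squares, which gives $|R'|\le2$. Finally $g$ has no non-trivial fixed point on $R/R'$, so $\Phi(R)=R'$. Therefore $R$ is a Klein group, or it is non-abelian of order $8$ with an automorphism of order $3$.
\end{proof}

We use the following consequence of the work of Burness and Guralnick \cite[Theorem 1, Remark 1(c), Corollary 3]{BG}. Suppose that an element $g$ of prime order $\ell\ge5$ in a primitive group $X$ fixes more than a quarter of the points. Then either $X$ is $A_m$ or $S_m$ acting on the subsets of some size $j$ with $1\le j<m/2$, or $X\le L\wr S_j$ in the product action with $j\ge2$ and $g\in L^j$.

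Let $O(G)$ be the largest normal subgroup of $G$ of odd order. It is solvable by the theorem of Feit and Thompson.

\begin{lemma}\label{lem:order}
If $g\in\M(G)$ has order $\ell\ge5$, then $g\in O(G)$, and $\ell$ is at most the largest prime factor of $n$.
\end{lemma}

\begin{proof}
Suppose that $g\notin O(G)$, and let $X\le G$ be minimal with $g\in X\setminus O(X)$. Then $X$ has even order and is generated by the $X$-conjugates of $g$.

Let $\bar X$ be the image of $X$ in a non-trivial primitive action. Then $\bar g\ne1$, and we claim that $\bar g$ fixes at most a quarter of the points. If not, we are in one of the two cases above. In the second case $\bar X\le L^j$, which contradicts primitivity. In the first case $m>\ell$, since $\bar g$ fixes a subset. The stabilizer $\bar Y<\bar X$ of the set of letters of one $\ell$-cycle of $\bar g$ has a normal subgroup $A_\ell$. This subgroup is centralized by $O(\bar Y)$ but not by $\bar g$. So the preimage of $\bar Y$ contradicts the minimality of $X$, and the claim follows.

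Each non-trivial orbit of $X$ maps onto a primitive $X$-set. Hence $g$ moves at least three quarters of the support $\Sigma$ of $X$, and $\ind(g)\ge\frac45\cdot\frac34|\Sigma|>|\Sigma|/2$. An involution in $X$ then has smaller index than $g$, a contradiction. So $g\in O(G)$.

Every prime dividing the order of the Fitting subgroup $F(O(G))$ divides $n$, because the orbits of a normal subgroup of $G$ have equal length. If all these primes were smaller than $\ell$, then $g$ would centralize $F(O(G))$ by Lemma \ref{lem:coprime}. Since $O(G)$ is solvable, $g$ would lie in $F(O(G))$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:two}
Let $n$ be a power of $2$. The number of $\Q$-classes of elements $g\in\M(G)$ of order $3$ which are not inverted by any element of $G'$ is at most the number of classes of involutions in $\M(G)$.
\end{lemma}

\begin{proof}
The Fitting subgroup $Q$ of $G$ is a $2$-group. Let $g$ be as in the statement.

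\emph{Step 1: $[Q,g]\ne1$.} Suppose that $g$ centralizes $Q$. Let $E$ be the product of the components of $G$, so that $C_G(QE)=Z(Q)$. Let $L$ be a component and $T$ a Sylow $2$-subgroup of $L$. If $L^g\ne L$, then $g$ normalizes the $2$-group $TT^gT^{g^2}$. Modulo $Z(E)$ this is a direct product of three groups of order at least $4$, permuted cyclically. Its commutator with $g$ then has order at least $16$, contrary to Lemma \ref{lem:coprime}. So $g$ normalizes $L$.

As $L$ is subnormal, its orbit lengths divide $n$. So $L/Z(L)$ has a proper subgroup of $2$-power index. By Guralnick's classification \cite{Gu}, such a simple group is $A_{2^j}$ or $\mathrm{PSL}_2(2^j-1)$, with $j\ge3$ and, in the second case, $2^j-1$ prime. These groups have outer automorphism group of order $2$, and each of their elements of order $3$ is conjugate to its inverse.

Hence $g$ acts on each $L$ as some $g_L\in L$, and $g\in Z(Q)\prod_Lg_L$. After raising to a large power of $4$ we may assume that $g=\prod_Lg_L$ and $g_L^3=1$. Since $Z(L)$ is a $2$-group, each $g_L$ is inverted in $L$. So $g$ is inverted in $E\le G'$, a contradiction.

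Let $\RR$ be the set of the groups $R_g:=[Q,g]$ with $g$ as in the statement. They are normal in $Q$ and are described by Lemma \ref{lem:coprime}.

\emph{Step 2: If $R_g=R_h=R$, then $\langle g\rangle$ and $\langle h\rangle$ are conjugate.} The group $Y:=\langle g,h\rangle$ preserves every orbit of $R$, and $R$ is regular on each non-trivial orbit. So $C_Y(R)$ is a $2$-group. As $9\nmid|\Aut(R)|$, both $\langle g\rangle$ and $\langle h\rangle$ are Sylow subgroups of $Y$.

\emph{Step 3: Non-conjugate groups $R_g,R_h\in\RR$ commute. If they meet non-trivially, they are quaternion groups meeting in their common centre.} If $R_g\cap R_h=1$, there is nothing to prove, so assume otherwise. The group $Y:=\langle g,h\rangle$ normalizes $T:=R_gR_h$, and $[T,g]=R_g$, $[T,h]=R_h$. Hence the images of $\langle g\rangle$ and $\langle h\rangle$ in $\Aut(T)$ are not conjugate under $Y$. By Sylow's theorem $9$ divides $|\Aut(T)|$. As $9\nmid|\mathrm{GL}_3(2)|$, the surjection
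$$R_g/\Phi(R_g)\times R_h/\Phi(R_h)\to T/\Phi(T)$$
is an isomorphism. So $R_g\cap R_h\le\Phi(R_g)\cap\Phi(R_h)$. This gives the second assertion, and $|T|=32$.

The Sylow $3$-subgroups of $\Aut(T)$ embed in $\mathrm{GL}_4(2)$ and are abelian. So some $Y$-conjugate $h'$ of $h$ commutes with $g$ on $T$, and then $g$ normalizes $R_{h'}\ne R_g$. The group $[R_{h'},g]\le R_g\cap R_{h'}$ is a proper $g$-invariant subgroup of $R_g$, hence has order at most $2$. By coprime action $g$ centralizes $R_{h'}$. Since $R_{h'}$ is normal in $T\langle g\rangle$, the group $R_g=[T,g]$ centralizes it too. Thus $T$ is the central product of $R_g$ and $R_{h'}$. Every element of order $4$ in this product lies in one of the two factors, so they are its only quaternion subgroups. Hence $R_h=R_{h'}$.

\emph{Step 4: Counting.} By Step 2 it suffices to find as many classes of involutions in $\M(G)$ as there are conjugacy classes in $\RR$. The involutions of a group $R\in\RR$ lie in $\M(G)$ and are conjugate to each other. They lie in $Z(Q)$, since $R$ meets $Z(Q)$. Fix such an involution $z$, and let $R_1,\dots,R_j\ni z$ represent the classes in $\RR$ whose involutions are conjugate to $z$.

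If $j>1$, choose $q_i\in R_i$ of order $4$ and put $y_i:=q_1q_i$ for $2\le i\le j$. By Step 3, $y_i$ is an involution. Its support lies in that of $z$, so $y_i\in\M(G)$. Again by Step 3, the classes in $\RR$ which have a member not centralizing $y_i$ are exactly those of $R_1$ and $R_i$. For $z$ there is no such class. So the involutions $z,y_2,\dots,y_j$, with $z$ running through representatives of its possible classes, are pairwise non-conjugate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $D$ be as in Definition \ref{def:T}. If $g\in\M(G)$ has order $p$, then $D$ permutes the conjugates of $\langle g\rangle$ transitively. So it has at most $p-1<n$ orbits on their generators. A subgroup of $S_n$ has at most $5^{n-1}$ conjugacy classes \cite{KR}. This proves the second assertion.

Now let $k=\Q$ and $N:=\{h\in G:(h,1)\in D\}$. Then $G'\le N$, and $\{y:(1,y)\in D\}$ has index $[G:N]$ in $\Delta$. Let $\nu(C)$ be the contribution to $b(D)$ of the $\Q$-class $C$ of an element $g$ of order $p$. If $g\notin N$, then $\nu(C)=0$. Otherwise $\nu(C)$ is the index in $\FF_p^\times$ of
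$$\{\alpha/y:(h,y)\in D,\ hgh^{-1}=g^\alpha\},$$
and hence
\begin{equation}\label{eq:nu}
\nu(C)\text{ divides }\gcd(p-1,[G:G']).
\end{equation}
We have to show that the average of the $\nu(C)$ is at most $\rho(n)$. Let $\ell$ be the largest prime factor of $n$. Lemma \ref{lem:order} gives $\nu(C)\le\max(\ell,3)-1$, which settles the last case in the definition of $\rho$. Three cases remain.

\emph{$n=4$ or $n$ is prime.} We show that the greatest common divisor in \eqref{eq:nu} is $1$. We may assume that $p>2$. For $n=4$ this forces $G=A_4$ and $p=[G:G']=3$. A solvable group of prime degree has the form $C_n\rtimes C_j$. If $j=1$, then $p=[G:G']=n$. If $j>1$, then $p$ is the smallest prime factor of $j=[G:G']$. Among the non-solvable groups of prime degree, only $A_n$ has elements of minimal index and odd order \cite[Theorem 6]{BG}, and $A_n$ is perfect.

\emph{$n\ge8$ is a power of $2$.} Here $p\le3$. If $\nu(C)=2$, then $g$ has order $3$ and is not inverted by an element of $G'\le N$. By Lemma \ref{lem:two} this happens for at most half of the classes. So the average is at most $3/2$.

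\emph{$n=2\ell$ with $\ell\equiv1\bmod4$.} We may assume that some class $C$ has $\nu(C)>(\ell-1)/2$. Then $p\ge5$, so $g\in O(G)$. The group $O(G)$ has two orbits of length $\ell$ and acts on each through $\mathrm{AGL}_1(\ell)$. As $p-1>(\ell-1)/2$, we get $p=\ell$ and $\nu(C)=\ell-1$. An involution in $G$ has index at most $\ell<2\ell-2$, so $g$ is an $\ell$-cycle. The $\ell$-cycles in $O(G)$ are the generators of two conjugate subgroups $\langle g_1\rangle$ and $\langle g_2\rangle$, one for each orbit. So $C$ is the only class with $\nu(C)>(\ell-1)/2$.

Let $G_0$ be the subgroup of index $2$ which preserves the two orbits. It normalizes both $\langle g_i\rangle$. Since $\nu(C)=\ell-1$, we have $hg_ih^{-1}=g_i^y$ for all $(h,y)\in D$ with $h\in G_0$. Choose $(h,y)\in D$ with $y^2\equiv-1\bmod\ell$. Then $z:=h^2\in G_0$ inverts $g_1$ and $g_2$. So $z$ is an involution of index $\ell-1$, that is, $z\in\M(G)$. It does not lie in $N$, because $N\cap G_0$ centralizes $g_1$. Its class therefore contributes $0$, and the average is at most $(\ell-1)/2$.
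\end{proof}

\end{document}
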